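\documentclass{amsart}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\pr}{pr}
\newcommand{\M}[1]{\overline{M}_{0,#1}}
\newcommand{\vir}[1]{\left[#1\right]^{\mathrm{vir}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{formula}[thm]{Formula}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The Bertram-Kley recursions as a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\addtocounter{section}{-1}

\begin{abstract}
A short proof is given of the Bertram-Kley relations among the genus-zero
Gromov-Witten invariants of a complex projective manifold. When the boundary
divisors separating two marked points are listed by size, their contributions
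to the relations telescope. No graph spaces or torus actions are needed.
\end{abstract}

\maketitle

\section{Introduction}

The genus-zero Gromov-Witten invariants of a projective manifold $X$ were
assembled by Bertram and Kley \cite{BK} into $J$-functions of several
variables. Their main theorem says that certain quadratic expressions in these
functions are polynomial in one of the variables, and the vanishing of the
polar parts gives recursions for many-point invariants. They prove it by
virtual localization \cite{GP} on graph spaces. This involves five families of
fixed loci and their Euler classes, the map to the linear sigma model, and a
comparison of equivariant virtual classes.

\medskip

Here we will prove the theorem, in its general form, by one partial fraction
computation on an ordinary space of stable maps. The only properties of virtual
classes that enter are the splitting axiom and the string equation. There is no
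induction, and no positivity is asked of the divisor classes. We also deduce
the reconstruction theorem of \cite{BK}.

\medskip

In outline, the argument runs as follows. The sum of the boundary divisors
$D_1,\dots,D_N$ separating the first marked point from the last is
$\psi_1+\psi_n$. So if we subtract them from $\psi_n$ one at a time, we pass
through classes $\psi_n=u_0,u_1,\dots,u_N=-\psi_1$. In a suitable order, $u_a$
and $-u_{a-1}$ restrict on $D_a$ to the two cotangent classes at the node. The
denominator which $D_a$ contributes to the relations is then the one in
\[
 \frac{D_a}{(t-u_a)(u_{a-1}-t)}=\frac1{t-u_a}-\frac1{t-u_{a-1}},
\]
and the sum over $a$ collapses. The numerators are carried along in the same
way.

\medskip

The closest earlier work is that of Lee and Pandharipande \cite{LP}. The linear
relations from which we start (Lemma~\ref{lem:linear}) are essentially theirs.
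They used them to obtain a reconstruction theorem from recursions different
from those of \cite{BK}. We reprove the relations by the standard device of
twisting a line bundle until it is trivial on fibers; see \cite{dJS} for
relations of this kind on general families. Partial sums like the $u_a$ occur
in \cite{MM} as cotangent classes on contractions of the universal curve, and
relations resembling the case $F=1$ of Formula~\ref{form:tel} were found by
localization in \cite{LiP}. Another route to polynomiality statements goes
through Givental's Lagrangian cone and the $D$-module structure of its tangent
spaces \cite{CG,G1,G2,Ir}; that theory is not used here. What is new, as far as
we know, is the telescoping argument and the resulting passage from the
relations of \cite{LP} to those of \cite{BK}.

\section{Stable maps and $J$-functions}

We set up notation, state the main theorem, and list the standard facts that
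its proof will use. Homology and cohomology have rational coefficients, and
curve classes are taken up to numerical equivalence.

\medskip

Let $X$ be a complex projective manifold. The stack $\M{n}(X,\beta)$ of
genus-zero stable maps is defined when $\beta\ne0$ or $n\ge3$. It carries
evaluation maps $e_i$, cotangent classes $\psi_i$ and a virtual class.

\begin{defn}[\cite{BK}]
The {\sl $J$-functions} of $X$ are
\[
 J_\beta(t_1,\dots,t_n):=(e_1,\dots,e_n)_*
 \frac{\vir{\M{n}(X,\beta)}}{\prod_{i=1}^n t_i(t_i-\psi_i)}
 \in\H_*(X^n)[t_1^{-1},\dots,t_n^{-1}],
\]
together with $J_0(t_1):=[X]$ and
$J_0(t_1,t_2):=\Delta/\bigl(t_1t_2(t_1+t_2)\bigr)$, where $\Delta$ is the class
of the diagonal.

For $\Gamma_1\in\H_*(X^a\times X)$, $\Gamma_2\in\H_*(X\times X^b)$ and
$\gamma\in\H^*(X)$, the {\sl twisted product} $\Gamma_1\otimes_\gamma\Gamma_2$
is formed by intersecting $\Gamma_1\times\Gamma_2$ with the diagonal of the two
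middle factors, capping with $\gamma$ on that diagonal, and pushing forward
to~$X^{a+b}$.
\end{defn}

\begin{thm}[The main theorem]\label{thm:main}
Let $H=(H_1,\dots,H_k)$ be divisor classes on $X$, let
$P\in\Q[z_1,\dots,z_k]$, let $\beta$ be a curve class, and let $m\ge1$. Put
\begin{align*}
 A&:=\sum_{1\in S\subseteq[m]}\sum_\alpha
   J_{\beta-\alpha}(\vec t_S,t)\otimes_{P(H-\alpha t)}
   J_\alpha(-t,\vec t_{S^c}),\\
 B&:=\sum_{j=2}^m J_\beta(\vec t_{\hat\jmath},t_j)\otimes_{P(H)}J_0(-t_j,t).
\end{align*}
Then $t(t_1+t)(A+B)$ is a polynomial in $t$. Its coefficients lie in
$\H_*(X^m)[t_1^{\pm1},\dots,t_m^{\pm1}]$, except that $t_1+t_2$ must also be
inverted when $(m,\beta)=(2,0)$.
\end{thm}

\begin{nota}
Here $[m]=\{1,\dots,m\}$, $S^c=[m]-S$, $\hat\jmath=[m]-\{j\}$ and
$\vec t_S=(t_i)_{i\in S}$. The $i$th factor of $X^m$ goes with the variable
$t_i$; in $B$, the last factor of $J_0$ takes the $j$th place. The classes
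$\alpha$ and $\beta-\alpha$ are effective or zero, and $H-\alpha t$ is the
vector with entries $H_i-(H_i\cdot\alpha)t$.
\end{nota}

\begin{remark}
In \cite[Theorems 1.4 and 5.1]{BK}, $P$ is a monomial and $H$ is an {\sl ample
collection of eventually free divisors}: each $H_i$ has a base-point-free
multiple, and positive combinations of the $H_i$ are ample. The statement there
concerns the finite sums $J_d:=\sum_{H\cdot\beta=d}J_\beta$. It follows by
summing Theorem~\ref{thm:main} over the classes $\beta$ of multi-degree~$d$.

The exception for $(m,\beta)=(2,0)$ is not mentioned in \cite{BK}, but it is
forced by the definitions. In that case $t(t_1+t)(A+B)$ is
$\pr_1^*P(H)\cap\Delta$ times
\begin{equation}\label{eq:small}
 \frac{t_1+t}{t_1^2t_2^2t}-\frac1{t_1t_2t(t_2-t)}
 +\frac{t_1+t}{t_1t_2^2(t_1+t_2)(t_2-t)}=\frac1{t_1^2t_2(t_1+t_2)}.
\end{equation}
\end{remark}

Fix an embedding of $X$ in a product $Y$ of projective spaces whose hyperplane
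classes span the divisor classes of $X$ over $\Q$. A curve class on $X$ is
determined by its image in $Y$, and we use the same letter for both. Thus
$\M{n}(X,\beta)$ is a closed substack of $M:=\M{n}(Y,\beta)$. We need three
facts.

\medskip

\noindent{\bf The boundary} \cite{BM,FP}. The stack $M$ and its universal curve
$C$ are smooth and proper, and the boundary of $M$ has normal crossings. That
is, at each node $\nu$ of a given fiber, $C$ has \'etale local equation
$xy=s_\nu$, where the $s_\nu$ are part of a coordinate system on $M$. For a
partition $[n]=S\sqcup T$ into nonempty sets, the gluing map
\[
 \delta\colon\M{S\cup\{\bullet\}}(Y,\beta-\alpha)\times_Y
 \M{\{\bullet\}\cup T}(Y,\alpha)\to M
\]
is, whenever both factors are defined, an isomorphism onto a boundary divisor
$D$. It satisfies $\delta^*D=-\psi'-\psi''$, where $\psi'$ and $\psi''$ are the
cotangent classes at $\bullet$ on the first and second factors.

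\medskip

\noindent{\bf The splitting axiom} \cite{Beh}. For such a divisor, with
$\Delta^!$ the Gysin map of the diagonal of~$X$,
\[
 D\cap\vir{\M{n}(X,\beta)}=\delta_*\Delta^!\Bigl(
 \vir{\M{S\cup\{\bullet\}}(X,\beta-\alpha)}\times
 \vir{\M{\{\bullet\}\cup T}(X,\alpha)}\Bigr).
\]

\medskip

\noindent{\bf The string equation} \cite[\S1.2]{P}. For $n\ge1$ and
$(n,\beta)\ne(1,0)$,
\[
 (e_1,\dots,e_n)_*\frac{\vir{\M{n+1}(X,\beta)}}{\prod_{i=1}^nt_i(t_i-\psi_i)}
 =\Bigl(\frac1{t_1}+\dots+\frac1{t_n}\Bigr)J_\beta(t_1,\dots,t_n).
\]
(The usual statement omits $(n,\beta)=(2,0)$, where both sides are
$\Delta/(t_1^2t_2^2)$.)

\section{Tails}

This section and the next take place on the smooth stack $M=\M{n}(Y,\beta)$,
with $n\ge2$. Let $\rho_1,\dots,\rho_n$ be the sections of the universal curve
$C\to M$.

\begin{defn}
A node cuts a fiber of $C$ into two halves. Its {\sl tail} is the half that
does not contain the first marked point. The {\sl type} of the tail is the pair
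$(T,\alpha)$ consisting of its set of markings and its curve class. Its
{\sl size} is $|T|+\deg\alpha$, where the degree is taken against a fixed ample
class on~$Y$.
\end{defn}

List the types with $n\in T$ in order of nondecreasing size, and let
$D_1,\dots,D_N$ be the corresponding boundary divisors, with gluing maps
$\delta_1,\dots,\delta_N$.

Call a line bundle $L$ on $C$ {\sl basic} if it is pulled back from $Y$ or is
one of the $\cO(\rho_j)$. Its degree on a tail depends only on the type. We
write $\ell$ for its degree on a fiber and $\ell_a$ for its degree on the tail
belonging to $D_a$. We set $L_i:=c_1(\rho_i^*L)$, and on $D_a$ we define
$L_\bullet$ in the same way, using the node in place of~$\rho_i$.

\begin{lemma}[cf.\ {\cite[Theorem 1]{LP}}]\label{lem:linear}
For each basic line bundle $L$, we have in $\H^2(M)$:
\[
 L_n+\sum_{a=1}^N\ell_aD_a=L_1+\ell\psi_1
 \qquad\text{and}\qquad
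 \psi_n-\sum_{a=1}^ND_a=-\psi_1.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a node of a fiber. Near that fiber, the principal divisor
$\{s_\nu=0\}$ of $C$ is the sum of a divisor $E_\nu$, swept out by the tail,
and a divisor $E'_\nu$, swept out by the other half. So
$\cO(E_\nu)\cong\cO(-E'_\nu)$ restricts to $\cO(-\nu)$ on the tail and to
$\cO(\nu)$ on the other half. It therefore has degree $-1$ on the tail of
$\nu$. It has degree $0$ on the fiber and on every other tail, since these
contain both or neither of the components through~$\nu$.

For each type $\tau$, let $E_\tau\subset C$ be the divisor swept out by tails
of type $\tau$ (locally, the sum of the $E_\nu$ of that type), and let
$\ell_\tau$ be the degree of $L$ on them. Then
\[
 L':=L\Bigl(-\ell\rho_1+\sum_\tau\ell_\tau E_\tau\Bigr)
\]
has degree $0$ on all fibers and all tails, hence on all components of fibers.
The fibers have genus zero, so $L'$ is pulled back from $M$, by cohomology and
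base change. Thus $\rho_n^*L'\cong\rho_1^*L'$. This is the first relation,
because $\rho_1$ has self-intersection $-\psi_1$ and meets no tail, while
$\rho_n^*E_\tau$ is the boundary divisor of type $\tau=(T,\alpha)$ if $n\in T$
and is zero otherwise. The second relation is the case $L=\cO(\rho_n)$.
\end{proof}

\begin{cor}\label{cor:partial}
After restriction to $D_a$,
\[
 L_n+\sum_{b<a}\ell_bD_b=L_\bullet+\ell_a\psi''
 \qquad\text{and}\qquad
 \psi_n-\sum_{b<a}D_b=-\psi''.
\]
\end{cor}

\begin{proof}
The tails of a fiber that contain the $n$th marked point are nested, and by
stability their sizes strictly increase. So on a fiber over $D_a$, the nodes
belonging to the $D_b$ with $b<a$ are exactly the nodes inside the tail that
separate $\bullet$ from $n$. Each has the same local equation $s_\nu$ in $D_a$
as in the factor $\M{\{\bullet\}\cup T}(Y,\alpha)$. The two relations are
therefore those of Lemma~\ref{lem:linear} on that factor, with $\bullet$ as the
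first marked point.
\end{proof}

\section{Telescoping}

Let $\Lambda$ be a $\Q$-algebra. We work with Laurent series in $t$ whose
coefficients are (co)homology classes tensored with $\Lambda$, and we write
$\equiv$ for equality modulo power series. A class $u$ of degree two is
nilpotent, so $t-u$ is invertible and $u$ may be substituted in any power
series $G(t)$. Since $t-u$ divides $G(t)-G(u)$,
\begin{equation}\label{eq:sub}
 \frac{G(t)}{t-u}\equiv\frac{G(u)}{t-u}.
\end{equation}

From now on $L$ is an $r$-tuple of basic line bundles, so that $L_i$,
$L_\bullet$, $\ell$ and $\ell_a$ are $r$-tuples as well.

\begin{formula}\label{form:tel}
For every power series $F$ in $r$ variables over $\Lambda$,
\[
 \frac{F(L_n)}{t-\psi_n}
 +\sum_{a=1}^N\delta_{a*}\frac{F(L_\bullet-\ell_at)}{(t-\psi')(-t-\psi'')}
 +\frac{F(L_1-\ell t)}{-t-\psi_1}\equiv0.
\]
\end{formula}

\begin{proof}
Define classes on $M$ by
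\[
 u_a:=\psi_n-\sum_{b\le a}D_b,\qquad
 h_a:=L_n+\sum_{b\le a}\ell_bD_b\qquad(0\le a\le N),
\]
and for $a\ge1$ put $g_a:=h_{a-1}+\ell_au_{a-1}=h_a+\ell_au_a$. By
Corollary~\ref{cor:partial}, $u_{a-1}$ restricts to $-\psi''$ on $D_a$ and
$g_a$ restricts to $L_\bullet$. Hence $u_a=u_{a-1}-D_a$ restricts to $\psi'$.
By the projection formula and \eqref{eq:sub}, the $a$th summand is
\[
 \frac{D_a\,F(g_a-\ell_at)}{(t-u_a)(u_{a-1}-t)}
 =\frac{F(g_a-\ell_at)}{t-u_a}-\frac{F(g_a-\ell_at)}{t-u_{a-1}}
 \equiv\frac{F(h_a)}{t-u_a}-\frac{F(h_{a-1})}{t-u_{a-1}}.
\]
Adding these up and using Lemma~\ref{lem:linear} for $h_N$ and $u_N$, we get
\[
 \frac{F(L_1+\ell\psi_1)}{t+\psi_1}-\frac{F(L_n)}{t-\psi_n},
\]
which by \eqref{eq:sub} cancels the two outer terms modulo power series.
\end{proof}

\section{The Bertram-Kley relations and reconstruction}

It remains to push Formula~\ref{form:tel} forward to $X^m$. Forgetting the last
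marked point produces a factor from the string equation, and we choose $F$ so
as to cancel it.

\begin{proof}[Proof of the main theorem]
If $(m,\beta)=(1,0)$, then $t(t_1+t)(A+B)=P(H)\cap[X]/t_1$, so we exclude this
case. After a linear substitution in $P$, we may assume that the $H_i$ are the
hyperplane classes of $Y$. Let $\Lambda=\Q[t_1^{\pm1},\dots,t_m^{\pm1}]$, and
expand rational functions at $t=0$. We will first show that
\begin{equation}\label{eq:key}
 tA\equiv0.
\end{equation}

Take $n=m+1$. Let $L$ consist of the pull-backs of the hyperplane bundles,
followed by $\cO(\rho_2),\dots,\cO(\rho_m)$, and set
\[
 F(z_1,\dots,z_k,w_2,\dots,w_m):=\frac{P(z)}{1+\sum_{j=2}^m w_j/t_j},
 \qquad
 \sigma_S:=1-\sum_{j\in S^c}\frac t{t_j}.
\]
The $D_a$ have the types $(S^c\cup\{n\},\alpha)$ with $1\in S\subseteq[m]$,
where stability excludes just the two pairs $(S,\alpha)=([m],0)$ and
$(\{1\},\beta)$. For $2\le j\le m$, the section $\rho_j$ misses $\rho_1$,
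$\rho_n$ and the nodes. So the three numerators in Formula~\ref{form:tel} are
\[
 P(e_n^*H),\qquad P(e_\bullet^*H-\alpha t)/\sigma_S,\qquad
 P(e_1^*H-\beta t)/\sigma_{\{1\}}.
\]
The string equation in the variables $(-t,\vec t_{S^c})$, multiplied by $-t$,
reads
\begin{equation}\label{eq:string}
 (e_\bullet,e_{S^c})_*
 \frac{\vir{\M{\{\bullet\}\cup S^c\cup\{n\}}(X,\alpha)}}
      {(-t-\psi_\bullet)\prod_{j\in S^c}t_j(t_j-\psi_j)}
 =\sigma_S\,J_\alpha(-t,\vec t_{S^c}).
\end{equation}
Now apply to Formula~\ref{form:tel} the map
\[
 c\longmapsto(e_1,\dots,e_m)_*
 \frac{c\cap\vir{\M{m+1}(X,\beta)}}{\prod_{j=1}^mt_j(t_j-\psi_j)},
\]
which does not involve $t$ and so respects $\equiv$.

\begin{enumerate}
\item The first term becomes
$tJ_\beta(t_1,\dots,t_m,t)\otimes_{P(H)}J_0(-t)$, by definition.

\item By the splitting axiom and \eqref{eq:string}, the term indexed by
$(S,\alpha)$ becomes
\[
 tJ_{\beta-\alpha}(\vec t_S,t)\otimes_{P(H-\alpha t)}J_\alpha(-t,\vec t_{S^c}).
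\]
(It vanishes unless $\alpha$ and $\beta-\alpha$ are effective or zero on $X$.)

\item The last term has denominator $-t-\psi_1$, so \eqref{eq:sub} allows us to
replace the factor $1/(t_1-\psi_1)$ by $1/(t_1+t)$. By \eqref{eq:string}, with
the first marked point as $\bullet$, the term then becomes
\[
 \frac{\pr_1^*P(H-\beta t)\cap J_\beta(-t,t_2,\dots,t_m)}{t_1(t_1+t)}
 =tJ_0(t_1,t)\otimes_{P(H-\beta t)}J_\beta(-t,t_2,\dots,t_m).
\]
\end{enumerate}
These are all the terms of $tA$, the first and last supplying the two excluded
pairs. This proves \eqref{eq:key}. Clearly $tB\equiv0$ too, so
$t(t_1+t)(A+B)$ has no pole at $t=0$.

\medskip

Finally, we check that it is a Laurent polynomial in $t_1,\dots,t_m,t$. By
\eqref{eq:small} we may assume $(m,\beta)\ne(2,0)$. The only $J$-function that
is not a Laurent polynomial is $J_0$ in two variables, and it occurs at most
once in each term. The factor $t_1+t$ takes care of $J_0(t_1,t)$. The other
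occurrences are in the term $(S,\alpha)=(\hat\jmath,0)$ of $A$ and the $j$th
term of $B$, for $2\le j\le m$. These two terms add up to
\[
 \pr_j^*P(H)\cap
 \frac{J_\beta(\vec t_{\hat\jmath},t_j)-J_\beta(\vec t_{\hat\jmath},t)}
      {t\,t_j(t_j-t)},
\]
whose numerator is a Laurent polynomial divisible by $t_j-t$.
\end{proof}

We close with the application for which the relations were found
\cite[Theorem 5.2]{BK}. The induction is that of Bertram and Kley. Their
version needs the intersection form on the subring $R$ below to be
nondegenerate (see \cite[\S0.2]{LP}); we arrange it so that this is not needed.

\begin{thm}[Reconstruction]
Let $R\subseteq\H^*(X)$ be the subalgebra generated by an ample collection $H$
of eventually free divisors. Suppose that each one-variable function $J_d(t)$
pairs to zero with $R^\perp$. Then the pairings of all the
$J_d(t_1,\dots,t_n)$ with $R^{\otimes n}$ can be computed from the $J_d(t)$ and
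the intersection form on~$R$.
\end{thm}

\begin{proof}
We show by induction on $(n,d)$, first on $n$ and then on $d$, that the pairing
of $J_d(t_1,\dots,t_n)$ with $\gamma_1\otimes\dots\otimes\gamma_n$, for
$\gamma_2,\dots,\gamma_n\in R$, is zero when $\gamma_1\in R^\perp$ and is
computable when $\gamma_1\in R$. The cases $n=1$ and $(n,d)=(2,0)$ are
immediate.

Otherwise put $m=n-1$ and write $\gamma_n=P(H)$. Sum \eqref{eq:key} over the
classes of multi-degree $d$, and pair with
$\gamma_1\otimes\dots\otimes\gamma_m$. The term with $S=[m]$ and $\alpha=0$ is
$t$ times the pairing we want. It has only negative powers of $t$, so it is
minus the polar part of the sum of the other terms
\[
 tJ_{d-e}(\vec t_S,t)\otimes_{P(H-et)}J_e(-t,\vec t_{S^c}).
\]
The inductive hypothesis applies to both factors here. Contracting the second
with the $\gamma_j$, $j\in S^c$, gives a series $v$ with coefficients in
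$(R^\perp)^\perp=R$, computable modulo $R\cap R^\perp$. The term is the pairing
of $tJ_{d-e}(\vec t_S,t)$ with
$\bigl(\bigotimes_{j\in S}\gamma_j\bigr)\otimes P(H-et)v$. This vanishes if
$\gamma_1\in R^\perp$. If $\gamma_1\in R$, it depends only on $v$ modulo
$R^\perp$, because $R\cdot R^\perp\subseteq R^\perp$ and the $J$-functions are
symmetric. It is therefore computable.
\end{proof}

\end{document}
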